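\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sha}{III}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\q}{\mathfrak q}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

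\begin{document}

\title{The levels of a Galois representation modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\ge 7$ and let $\rho_n:G_\Q\to\GL_2(W(\F)/p^n)$ be odd, with big image and with suitable local lifts. We prove that $\rho_n$ comes from a newform with coefficients in $W(\F)$ at almost every level, in the sense of natural density, that the local conditions allow. Thus the Diamond--Taylor theorem on non-optimal levels holds modulo $p^n$ for a density one set of levels.

We also show that the remaining levels have no simple description. The number of newforms of a given level congruent modulo $p^n$ to a fixed form can be made to count the $2$-colourings of any $3$-uniform hypergraph. Consequently there is no polynomial time criterion for level raising modulo $p^n$, unless $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{abstract}

\maketitle

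\section{Introduction}

This article studies the levels at which a Galois representation modulo a prime power comes from a newform. Modulo $p$ the answer is local. By theorems of Ribet \cite{Rib} and Diamond--Taylor \cite{DT}, under mild hypotheses an irreducible modular representation comes from a newform of every level that is not ruled out at some prime. Modulo $p^n$ this fails, as the computations in \cite[\S4.5]{TaW} show.

Two substitutes are known. One can keep control of the level and accept a weak eigenform, which need not lift to characteristic zero (\cite{TsW}, \cite{Tor}). Or one can insist on a newform and give up control of the level. This is what Camporino and Pacetti do in \cite{CP}, by adapting Ramakrishna's method \cite{Ram}; see \cite{KR} and \cite{NP} for ramified coefficients. In that method the auxiliary primes of the level are selected one after another by the proof. We show that almost every set of primes allowed by the local conditions works.

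Let $\F$ be a finite field of characteristic $p\ge7$, let $W=W(\F)$ and $W_j=W/p^j$. Let $\rho_n:G_\Q\to\GL_2(W_n)$, $n\geq 1$, be continuous and unramified outside a finite set of primes $S\ni p$, with reduction $\bar\rho$. Call a prime $q\notin S$ \emph{admissible} if
\[
\rho_n(\Frob_q)\ \text{ is conjugate to }\ \alpha\begin{pmatrix}q&*\\0&1\end{pmatrix}\quad\text{for some }\alpha\in W_n^\times .
\]
If $\det\rho_n$ is cyclotomic and $q\not\equiv1\pmod p$, this is Ribet's condition $\operatorname{tr}\rho_n(\Frob_q)=\pm(q+1)$. An \emph{admissible integer} is a product of distinct admissible primes. A lift of $\rho_n$ to $W$ has unipotent inertia outside $S$, so the prime-to-$S$ part of its conductor is always admissible. Our first result is a converse.

\begin{thmA}
Suppose that $\rho_n$ has the following properties:
\begin{itemize}
\item It is odd, and the image of $\bar\rho$ contains $\SL_2(\F)$.
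\item Its determinant is the reduction of $\psi=\varepsilon\chi^{k-1}$, where $k\ge2$, $\chi$ is the cyclotomic character, and $\varepsilon:G_\Q\to W^\times$ has finite order and is unramified outside $S$.
\item For each $\ell\in S$ we are given a generic lift $\rho_\ell:G_\ell\to\GL_2(W)$ of $\rho_n|_{G_\ell}$ with determinant $\psi$, and $\rho_p$ is de Rham with Hodge--Tate weights $\{0,k-1\}$.
\end{itemize}
Let $N$ be the product of the conductors of the $\rho_\ell$, and let $m\ge n$. Then there is $\eta>0$ with the following property. For all admissible $M$ outside a set of relative natural density zero, there are at least $(\log M)^\eta$ newforms $g$ of weight $k$, character $\varepsilon$ and level exactly $NM$ such that:
\begin{itemize}
\item $\rho_g$ takes values in $\GL_2(W)$ and reduces to $\rho_n$ modulo $p^n$;
\item for $\ell\in S$, the representations $\rho_g|_{G_\ell}$ and $\rho_\ell$ have the same inertial type and are isomorphic modulo $p^m$.
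\end{itemize}
\end{thmA}

Conductors and types are those of the associated Weil--Deligne representations. \emph{Generic} means that this Weil--Deligne representation has no nonzero map to its Tate twist.

\begin{remark}
Nothing is assumed about $\bar\rho|_{G_p}$. Even for $n=1$ the theorem is not contained in \cite{DT}, which gives no control of the coefficient ring.
\end{remark}

\begin{coro}[Raising the level]
Let $f$ be a newform of weight $k\ge2$ and level $N$. Suppose that $\rho_f$ takes values in $\GL_2(W)$ and that its residual image contains $\SL_2(\F)$. Let $n\ge1$. For almost all $M$ prime to $pN$ that are admissible for $\rho_f \bmod p^n$, there is a newform of level $NM$, with the weight and character of $f$, which is congruent to $f$ modulo $p^n$.
\end{coro}

\begin{proof}
The representations $\rho_f|_{G_\ell}$ are generic by local-global compatibility. Use them as the local lifts in Theorem A.
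\end{proof}

One would like to remove the exceptional set by adding some global condition to admissibility. Our second result shows that any such condition is as hard to check as an NP-complete problem. A \emph{triple system} $\Gamma$ on $\{1,\dots,r\}$ is a set of $3$-element subsets. A \emph{colouring} of $\Gamma$ is a map $\{1,\dots,r\}\to\{\pm1\}$ that is constant on no member of $\Gamma$.

\begin{thmB}
Let $f\in S_2(\Gamma_0(N))$ be a newform, with $N$ squarefree and prime to $p$, such that:
\begin{itemize}
\item $\rho_f$ takes values in $\GL_2(W)$, and its reduction $\bar\rho$ has image containing $\SL_2(\F)$;
\item $\bar\rho$ is ramified at every $\ell\mid N$, and comes from no other newform in $S_2(\Gamma_0(N))$.
\end{itemize}
Let $n\ge1$. There is a constant $C$ with the following property. For every $r\ge3$ there are pairwise coprime integers $M_\beta\le\exp(Cr^{12})$, indexed by the elements and the $3$-element subsets $\beta$ of $\{1,\dots,r\}$, each a product of four primes admissible for $\rho_f\bmod p^n$, such that for every triple system $\Gamma$
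\[
\#\bigl\{\text{newforms }g\in S_2(\Gamma_0(NM_\Gamma)):\ g\equiv f \bmod p^n\bigr\}=\#\{\text{colourings of }\Gamma\}.
\]
Here $M_\Gamma=M_1\cdots M_r\prod_{\beta\in\Gamma}M_\beta$. All the $\rho_g$ take values in $\GL_2(W)$.
\end{thmB}

The hypotheses hold for any semistable elliptic curve and all but finitely many $p$.

\begin{coro}\label{cor:NP}
Let $f$ and $n$ be as in Theorem B. Unless $\mathrm{NP}\subseteq\mathrm{P/poly}$, no algorithm running in time polynomial in $\log M$ decides, from the factorization of an admissible $M$, whether $f$ is congruent modulo $p^n$ to a newform in $S_2(\Gamma_0(NM))$.
\end{coro}

\begin{proof}
Deciding whether a triple system has a colouring is NP-complete \cite{Lov}. The list of prime factors of the $M_\beta$ depends only on $r$ and has length polynomial in $r$. With this list as advice, one computes $M_\Gamma$ from $\Gamma$ and runs the algorithm.
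\end{proof}

The proof of Theorem A follows Ramakrishna in lifting one power of $p$ at a time, subject to local conditions $C_v$ with tangent spaces $N_v$. Since $M$ is given, we cannot add primes to kill a Selmer group. Moreover, a typical $M$ has unboundedly many prime factors at which $\rho_n(\Frob_q)$ is scalar, and there the Steinberg condition is not linear. The freedom we use comes from the prime factors $q\equiv-1\pmod{p^n}$, which are plentiful because $\rho_n$ is odd. Each of them carries two Steinberg conditions, and we choose between the two for three purposes.
\begin{itemize}
\item Most of these primes serve to produce many lifts modulo $p^{n+1}$ of the right local shape. This is a second moment computation.
\item A bounded number of them serve to put the Selmer group of such a lift in a prescribed position.
\item A further bounded number correct the behaviour at $S$ modulo $p^{n+2},\dots,p^m$.
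\end{itemize}

The first two steps need the distribution of the value at $\Frob_{q'}$ of a cohomology class ramified at $q$. Such classes were used by Khare, Larsen and Ramakrishna \cite{KLR}. For $q\ne q'$ we prove equidistribution with bilinear character sums and a decomposition into boxes, techniques that we take from \cite{HB}, \cite{FK} and \cite{Smi}. For $q=q'$ the value is a kind of spin, as in \cite{FIMR}, and our arguments require no information about it. Theorem B uses the same equidistribution to prescribe the values for $q\neq q'$. The quadratic equations at the scalar primes then encode $\Gamma$.

\medskip
\noindent{\bf Notations and conventions:} we fix an embedding $\overline\Q\to\overline\Q_p$, and $\rho_g$ is the resulting representation attached to a newform $g$. We write $g\equiv f\bmod p^n$ if $a_\ell(g)-a_\ell(f)\in p^n\overline\Z_p$ for all but finitely many $\ell$. (The convention of \cite{TaW} only asks for valuation greater than $n-1$. Theorem A holds for both, but Theorem B is asserted only for ours.)

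Put $\nu=\#\F$, $V=\mathrm{Ad}^0\bar\rho$, $V^*=\Hom_\Z(V,\mu_p)\simeq V(1)$ and $d_v=\dim H^0(G_v,V)$. Unless indicated otherwise, dimensions and $\Hom$ are over $\F$. For a finite set of primes $T$, $G_T$ is the Galois group of the maximal extension of $\Q$ unramified outside $T\cup\{\infty\}$. We write $H=\diag(1,-1)$ and $E=\mat0100$.

All lifts have determinant $\psi$. If a representation $r$ over $W_j$ has lifts to $W_{j+1}$, then their classes under conjugation by $1+p^jM_2(W)$ form a torsor under $H^1(\,\cdot\,,V)$, a cocycle $z$ acting by multiplication by $1+p^jz$. Local lifts are replaced without comment by their conjugates under matrices $\equiv1\pmod{p^n}$. This changes none of the cohomology classes or subspaces attached to them.

\section{Admissible primes and their local cohomology}\label{sec:local}

Let $q\notin S$. Every lift of $\rho_n|_{G_q}$ is tame. Choose a Frobenius $\sigma_q$ and a generator $\tau_q$ of tame inertia, so that $\sigma_q\tau_q\sigma_q^{-1}=\tau_q^q$. We normalize $\tau_q$ so that it multiplies $q^{1/p}$ by a primitive $p$-th root of unity fixed once and for all. For $\gamma\in G_\Q$ put
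\[
U(\gamma)=V/(\gamma-1)V,\qquad R(\gamma)=\{x\in V:\gamma x=\chi(\gamma)x\},
\]
and define $U^*(\gamma)$, $R^*(\gamma)$ in the same way from $V^*$. The map $z\mapsto(z(\sigma_q),z(\tau_q))$ identifies
\begin{equation}\label{eq:UR}
H^1(G_q,V)=U(\sigma_q)\oplus R(\sigma_q).
\end{equation}
The first summand is the unramified subspace and has dimension $d_q$. Local duality restricts to perfect pairings of $U$ with $R^*$ and of $R$ with $U^*$. By our normalization, these depend only on the action of $\sigma_q$ on $V$ and $\mu_p$.

Let $q$ be admissible. The unit $\alpha$ in the definition lifts uniquely to $\alpha\in W^\times$ with $\alpha^2q=\psi(\sigma_q)$. Let $\St_\alpha$ be the set of representations of $G_q$ over $W$ that are conjugate to one of the form
\[
\sigma_q\mapsto\alpha\mat q*01,\qquad \tau_q\mapsto\mat1*01 .
\]
It contains a lift of $\rho_n|_{G_q}$. Put $\delta=(q-1)/2$ and write
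\[
r(\sigma_q)=\alpha\Bigl(\frac{q+1}2+Y\Bigr),\qquad r(\tau_q)=1+X .
\]
Then $\St_\alpha$ is the set of $W$-points of the scheme $\mathcal X_\delta$ of pairs of trace zero matrices with
\begin{equation}\label{eq:St}
Y^2=\delta^2,\qquad YX=\delta X,\qquad X^2=0 .
\end{equation}
Indeed, a solution is triangular of the required form in any basis whose first vector is a $\delta$-eigenvector of $Y$, taken in the saturation of the image of $X$ if $X\ne0$.

Three disjoint kinds of admissible primes will play a role. They do not exhaust all admissible primes.
\begin{itemize}
\item {\bf Nice primes:} $q\not\equiv\pm1\pmod p$. Both summands in \eqref{eq:UR} have dimension $1$.
\item {\bf Scalar primes:} $\rho_n(\sigma_q)$ is scalar. Then $q\equiv1\pmod{p^n}$ and $U=R=V$.
\item {\bf Binary primes:} $q\equiv-1\pmod{p^n}$. We call $j=v_p(q+1)$ the \emph{depth} of $q$.
\end{itemize}
At a binary prime choose a basis in which $\rho_n(\sigma_q)=\alpha\diag(q,1)$. There are two unramified lifts $r_q^\pm\in\St_{\pm\alpha}$, given by
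\[
r_q^+(\sigma_q)=\alpha\diag(q,1),\qquad r_q^-(\sigma_q)=-\alpha\diag(1,q).
\]
They agree modulo $p^j$. Modulo $p^{j+1}$ we have $r_q^-=(1+p^je_q^0)r_q^+$, where $e^0_q=(p^{-j}(q+1)H,0)$ in the coordinates \eqref{eq:UR}. Here $d_q=1$, and $H^1(G_q,V)$ has the basis
\[
e_q^0,\qquad e_q^+=(0,E),\qquad e_q^-=(0,E^t).
\]

\section{The sets $C_v$}

Let $r_j$ be a lift of $\bar\rho|_{G_v}$ to $W_j$. A \emph{smooth condition over $r_j$} is a nonempty closed set $C_v$ of lifts of $r_j$ to $W$ for which there is a space of cocycles $Z_v$, containing the coboundaries, with the following property:
\begin{quote}
for $r\in C_v$ and $i\ge j$, the reductions modulo $p^{i+1}$ of the elements of $C_v$ congruent to $r$ modulo $p^i$ are exactly the $(1+p^iz)r$ with $z\in Z_v$.
\end{quote}
The image $N_v\subseteq H^1(G_v,V)$ of $Z_v$ is the \emph{tangent space}, and $\dim N_v=\dim Z_v-3+d_v$. The elements of $C_v$ with a given reduction modulo $p^i$ form again a smooth condition, with the same tangent space. For $v\notin S$, the unramified lifts of an unramified $r_j$ form a smooth condition with $\dim N_v=d_v$.

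\subsection{Admissible primes}

The following lemma covers both Ramakrishna's local conditions and the kind used at trivial primes in \cite{HR}.

\begin{lemma}\label{lem:St}
Let $r\in\St_\alpha$ lift $\rho_n|_{G_q}$, and suppose that $(Y,X)\not\equiv0\pmod{p^j}$, where $j\geq n$. The elements of $\St_\alpha$ congruent to $r$ modulo $p^j$ form a smooth condition with $\dim N_q=d_q$. In the coordinates \eqref{eq:UR}, $N_q$ depends only on $(Y,X,q,\alpha)$ modulo $p^j$.
\end{lemma}

\begin{proof}
For any $\delta\in W$, the scheme $\mathcal X_\delta$ is smooth over $W$ of relative dimension $3$ away from $Y=X=0$. Indeed, on the open set $X\ne0$, the matrix $X$ runs over a smooth quadric surface, on which it is locally conjugate to $E$; for $X=E$ the equations say that $Y=\delta H+yE$ with $y$ arbitrary. On the open set $Y\ne0$, the matrix $Y$ runs over a smooth quadric surface, on which it is locally conjugate to $\delta H+E$; for this matrix the equations say that $X=xE$ with $x$ arbitrary.

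Let $a<j$ be the valuation of $(Y,X)$. Then $p^a$ divides the eigenvalue $\delta$ of $Y$. Division by $p^a$ identifies our set with the $W$-points of $\mathcal X_{\delta/p^a}$ lying over a given point modulo $p^{j-a}$, and this point is in the smooth locus. Hensel's lemma gives the required property, with $Z_q$ the space of cocycles
\[
z(\sigma_q)=\alpha Y'\bar\rho(\sigma_q)^{-1},\qquad z(\tau_q)=X',
\]
where $(Y',X')$ runs over the tangent space modulo $p$. Our set is stable under conjugation by $1+p^jM_2(W)$, so $Z_q$ contains the coboundaries.
\end{proof}

We call these \emph{Steinberg conditions}. The lemma applies with $j=n$ unless $q$ is scalar. At a nice prime $N_q=0\oplus R(\sigma_q)$. At a binary prime the two conditions $\St_{\pm\alpha}$ have tangent spaces $\F e_q^\pm$.

\subsection{The primes in $S$}

The idea of the next lemma is taken from \cite[\S4]{FKP}.

\begin{lemma}\label{lem:S}
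Let $\ell\in S$. For all large $m$ there is a smooth condition $C_\ell$ over $\rho_\ell\bmod p^m$, with $\dim N_\ell=d_\ell$ if $\ell\ne p$ and $\dim N_p=d_p+1$. Its elements have the inertial type and the conductor of $\rho_\ell$. For $\ell=p$ they are de Rham with weights $\{0,k-1\}$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the framed deformation ring of $\bar\rho|_{G_\ell}$ with determinant $\psi$. If $\ell=p$, replace it by Kisin's quotient \cite{Kis08} classifying lifts of weights $\{0,k-1\}$ that are semistable over a fixed field over which $\rho_p$ is semistable. At a generic point such as $\rho_\ell$, the ring $\mathcal R[1/p]$ is regular of dimension $d$, where $d=3$ if $\ell\ne p$ and $d=4$ if $\ell=p$ (\cite[\S1.2]{All}, \cite[\S3]{BG}).

Use as coordinates the $t$ matrix entries of $r-\rho_\ell$ on a finite set of topological generators of $G_\ell$. After a change of coordinates in $\GL_t(W)$, the tangent space at the origin is spanned by the first $d$ basis vectors. By the implicit function theorem, for large $m$ the points of $\mathcal R$ in $p^mW^t$ form the graph of a map $\varphi$ on $p^mW^d$ with $|\varphi(x)-\varphi(x')|\le|p|\,|x-x'|$. This is a smooth condition with $\dim Z_\ell=d$. As before, $Z_\ell$ contains the coboundaries by invariance under conjugation.

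The Weil--Deligne representations form a family over $\mathcal R[1/p]$, so the inertial type is locally constant. Nonvanishing of the monodromy operator is an open condition. If the monodromy of $\rho_\ell$ is zero, then by genericity its Weil group representation has no nonzero map to its Tate twist. This is also an open condition, and it forces the monodromy to vanish. Hence the conductor is constant near $\rho_\ell$.
\end{proof}

It suffices to prove Theorem A for large $m$. We fix $m\ge n+2$ for which the lemma holds, and put $N_S=\bigoplus_{\ell\in S}N_\ell$.

\section{Auxiliary primes}

\subsection{Frobenius classes}

\begin{lemma}\label{lem:group}
Let $\rho_j$ be a global lift of $\bar\rho$ to $W_j$, and let $G$ be the image of $(\rho_j,\chi\bmod p^m)$.
\begin{enumerate}
\item The commutator subgroup of $G$ is $G'=\SL_2(W_j)\times1$.
\item $V$ and $V^*$ are non-isomorphic simple $\F_p[G]$-modules with endomorphism ring $\F$.
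\item $H^1(G,V)=H^1(G,V^*)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\rho_j$ contains $\SL_2(W_j)$ by Serre's lemma (see \cite[\S5.1]{CP}). This group is perfect, which gives (1). The $\F[\SL_2(\F)]$-module $V$ is absolutely irreducible and its traces generate $\F$. Complex conjugation has a fixed space of dimension $1$ in $V$ and of dimension $2$ in $V^*$. This gives (2).

Since $V^{G'}=0$ and $V\simeq V^*$ as $G'$-modules, (3) reduces to $H^1(\SL_2(W_j),V)=0$. For $j=1$ this is \cite[Lemma 2.48]{DDT}. For $j>1$, a nonzero class would therefore restrict to a nonzero equivariant homomorphism on the kernel of reduction modulo $p$. This homomorphism kills $p$-th powers, so it induces an isomorphism of $\ker(\SL_2(W_2)\to\SL_2(\F))$ with $V$. The zeros of the cocycle then split $\SL_2(W_2)\to\SL_2(\F)$. That is impossible, because every lift of $1+E$ has order $p^2$.
\end{proof}

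By (3) and Chebotarev's theorem we can fix a finite set $T\supseteq S$ with $\Sha^1_T(V)=\Sha^1_T(V^*)=0$. The same vanishing holds for every finite $T'\supseteq T$, and hence $\Sha^2_{T'}(V)=0$. As $\rho_n$ lifts locally, it has a lift $\rho^0:G_T\to\GL_2(W_{n+1})$. From now on
\[
K=\Q(\rho^0,\mu_{p^m}),\qquad G=\Gal(K/\Q),
\]
and $K_\gamma$ is the fixed field of $\gamma\in G$. Implied constants may depend on all these data. We call $\gamma\in G$ admissible, nice, scalar or binary if the primes with Frobenius $\gamma$ are so.

\begin{lemma}\label{lem:supply}
There are binary elements of each depth $j$ with $n\le j<m$. There is a nice element $\gamma$ such that, at the primes with Frobenius $\gamma$, $\rho^0$ is not the reduction of an element of $\St_\alpha$. The densities $\delta_{\rm sc}$ and $\delta_{\rm bin}$ of scalar and binary primes satisfy $\delta_{\rm bin}\ge\frac12\nu(\nu+1)\delta_{\rm sc}>0$.
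\end{lemma}

\begin{proof}
On a coset $\gamma G'$, the character $\chi$ is constant and $\rho^0$ takes every value of determinant $\psi(\gamma)$ exactly once. So the coset contains admissible elements if $\psi(\gamma)/\chi(\gamma)$ is a square. This holds when $\gamma$ is a square, or a square times complex conjugation. Since $\chi$ is surjective and $p\geq7$, we obtain nice elements and binary elements of each depth. Multiplying a nice element by elements of $G'$ that are trivial modulo $p^n$ changes its trace modulo $p^{n+1}$, which gives the second claim.

If a coset contains scalar elements, they account for exactly two values of $\rho_n$. In its translate by complex conjugation, the binary elements account for the conjugacy class of a matrix $\diag(-\alpha,\alpha)$, which has at least $\nu(\nu+1)$ elements.
\end{proof}

\begin{lemma}\label{lem:eval}
Let $A\subset H^1(G_\Q,V)$ and $A^*\subset H^1(G_\Q,V^*)$ be finite dimensional subspaces. Let $\Delta\subseteq G_K$ be a closed normal subgroup of $G_\Q$ on which no nonzero element of $A$ or $A^*$ vanishes. For $\gamma\in G$, evaluation of cocycles is a homomorphism
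\[
G_{K_\gamma}\to\Hom(A,U(\gamma))\times\Hom(A^*,U^*(\gamma)),
\]
and its restriction to $\Delta$ is surjective.
\end{lemma}

\begin{proof}
It is a well defined homomorphism because $G_{K_\gamma}$ acts trivially on $U(\gamma)$ and $U^*(\gamma)$. The image of $\Delta$ in $\Hom(A,V)\times\Hom(A^*,V^*)$ is an $\F_p[G]$-submodule. By Lemma \ref{lem:group}(2), every proper submodule is killed by evaluation at a nonzero element of $A$ or $A^*$. So this image is everything.
\end{proof}

\subsection{Lifting at a given level}\label{sec:lift}

Let $M$ be admissible and $T_M=T\cup\{q:q\mid M\}$. Put
\[
\cE=\bigoplus_{v\in T_M}H^1(G_v,V),\qquad \cH=H^1(G_{T_M},V)\subseteq\cE .
\]
By Poitou--Tate duality, $\cE/\cH$ is dual to $H^1(G_{T_M},V^*)$. Since $d_\infty=1$, the Greenberg--Wiles formula shows that $\cH$ has codimension
\begin{equation}\label{eq:codim}
c=1+\sum_{v\in T_M}d_v .
\end{equation}
Let $\rho_j:G_{T_M}\to\GL_2(W_j)$ lift $\rho_n$, and suppose we are given local lifts of it to $W_{j+1}$ at all $v\in T_M$. A global lift exists because $\Sha^2_{T_M}(V)=0$. Comparing it with the local lifts gives an \emph{obstruction} in $\cE/\cH$, which vanishes exactly when the local lifts come from a global one. Changing the local lifts by $z\in\cE$ adds $z$ to the obstruction.

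We say that a condition at $v\in T_M\setminus S$ is \emph{of level $M$} if it is Steinberg for $v\mid M$ and unramified for $v\nmid M$.

\begin{lemma}\label{lem:lift}
Let $C_v$, for $v\in T_M$, be smooth conditions over $\rho_j|_{G_v}$. Suppose that they are of level $M$ outside $S$, and that at $S$ their elements have the properties listed in Lemma \ref{lem:S}. If $\cH+\bigoplus_vN_v=\cE$, then $\rho_j$ lifts to $\rho_g:G_\Q\to\GL_2(W)$ for a newform $g$ of weight $k$, character $\varepsilon$ and level $NM$, with $\rho_g|_{G_v}\in C_v$.
\end{lemma}

\begin{proof}
At each step choose local lifts coming from $C_v$, and kill the obstruction by an element of $\bigoplus N_v$. The limit is a representation whose restrictions lie in the $C_v$. It is odd, irreducible, finitely ramified, and de Rham with weights $\{0,k-1\}$. For $p\ge5$ every such representation comes from a newform (\cite{KW}, \cite{Kis09}, \cite{HuT}; see \cite[\S1]{Pan}). It is ramified at each $q\mid M$, since Frobenius eigenvalues of ratio $q$ would contradict Deligne's bound. Local-global compatibility gives the level.
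\end{proof}

The conditions at $S$ are available only from $p^m$ on. To get there we use binary primes. A \emph{correcting set} is a set $J=J_{n+1}\sqcup\dots\sqcup J_{m-1}$ of binary primes dividing $M$, where the primes of $J_j$ have depth $j$ and
\[
\#J_j=\#\bigl(N_S\oplus\F^{J_{>j}}\bigr),\qquad J_{>j}=\textstyle\bigcup_{i>j}J_i .
\]
These cardinalities are determined by descending induction and do not depend on $M$. Put $\cF_0=\bigoplus_{v\in S\cup J}H^1(G_v,V)$. Choose a linear map $\Lambda_0:\cF_0\to N_S\oplus\F^J$ such that:
\begin{itemize}
\item on $\bigoplus_{\ell\in S}H^1(G_\ell,V)$ it is a projection onto $N_S$;
\item $\Lambda_0(e_q^+)=\Lambda_0(e_q^-)$ is the basis vector of $\F^J$ indexed by $q$;
\item as $q$ runs over $J_j$, $\Lambda_0(e_q^0)$ runs over all of $N_S\oplus\F^{J_{>j}}$.
\end{itemize}
It is surjective. Let $\cL_0$ be its kernel.

\begin{prop}\label{prop:correct}
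Let $\rho_{n+1}:G_{T_M}\to\GL_2(W_{n+1})$ lift $\rho_n$. Suppose that it agrees with $\rho_\ell$ for $\ell\in S$ and with $r_q^+$ for $q\in J$. At the other $v\in T_M$, let $C_v$ be smooth conditions of level $M$ over $\rho_{n+1}|_{G_v}$, and let $\cN$ be the sum of their tangent spaces. If $\cH\cap(\cF_0\oplus\cN)$ projects isomorphically onto $\cL_0$, then $\rho_{n+1}$ lifts to $\rho_g$ for a newform $g$ as in Theorem A.
\end{prop}

\begin{proof}
By \eqref{eq:codim}, $\dim\cL_0=\dim(\cF_0\oplus\cN)-c$. Hence $\cH+\cF_0+\cN=\cE$, and
\[
\cE/(\cH+\cN)\simeq\cF_0/\cL_0\simeq N_S\oplus\F^J .
\]
For $n+1\le j\le m$ we construct successive lifts $\rho_j$ which agree with $\rho_\ell$ on $S$ and with $r_q^+$ on $J_{\ge j}$, and which come from a condition of level $M$ at every other place.

Given $\rho_j$ with $j<m$, take as local lifts to $W_{j+1}$ the reductions of $\rho_\ell$ on $S$, of $r_q^+$ on $J_{\ge j}$, and of elements of $C_v$ elsewhere. Write the obstruction modulo $\cN$ as
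\[
(o',o'')\in\bigl(N_S\oplus\F^{J_{>j}}\bigr)\oplus\F^{J_{\le j}} .
\]
There is $q\in J_j$ with $\Lambda_0(e_q^0)=-o'$. Replace $r_q^+$ by $r_q^-$. This is allowed because $q$ has depth $j$, and it kills $o'$. Impose the condition $\St_{-\alpha}$ at this prime and $\St_\alpha$ at the other primes of $J_j$. The tangent spaces at $J_{\le j}$ map onto $\F^{J_{\le j}}$ whatever the signs are, so we can kill $o''$ as well. After an adjustment by $\cN$ we obtain $\rho_{j+1}$.

When $j=m$, impose at $S$ the conditions of Lemma \ref{lem:S}. The tangent spaces at $S\cup J$ then map onto $N_S\oplus\F^J$, and Lemma \ref{lem:lift} applies.
\end{proof}

\subsection{Equidistribution in boxes}

Let $L$ be large and $\vartheta=1+L^{-2}$. A \emph{box of scale $L$} consists of:
\begin{itemize}
\item an admissible integer $M_0$ with at most $\sqrt L$ prime factors, all at most $e^{L^4}$;
\item a set $I$ with $\#I\le2L$, and admissible elements $\gamma_i\in G$ for $i\in I$;
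\item pairwise disjoint intervals $(y_i,\vartheta y_i]$ with $e^{L^4}\le y_i\le\exp(e^L)$.
\end{itemize}
An index $i$ is \emph{large} if $y_i\ge e^{L^{12}}$. Let $\cP_i$ be the set of primes of $K$ with Frobenius $\gamma_i$ that lie over a rational prime in $(y_i,\vartheta y_i]$. They correspond bijectively to the degree one primes of $K_{\gamma_i}$ with norm in this interval and Frobenius $\gamma_i$ in $K/K_{\gamma_i}$. Chebotarev's theorem with the classical error term gives
\begin{equation}\label{eq:size}
\#\cP_i\gg y_i/(L^2\log y_i).
\end{equation}
Choose $\q_i\in\cP_i$ independently and uniformly, let $q_i$ be the prime below it, and put $M=M_0\prod q_i$. Then $M$ is uniformly distributed on the set of its possible values, which we also call the box.

For each $\q\in\cP_i$ fix an extension to $\overline\Q$, and elements $\sigma_\q$, $\tau_\q$ as in Section \ref{sec:local}. Put $U_i=U(\gamma_i)$ and $R_i=R(\gamma_i)$, and similarly for $U_i^*$, $R_i^*$. Let
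\[
\Sigma=T_{M_0},\qquad P=\bigoplus_{v\in\Sigma}H^1(G_v,V),\qquad A=H^1(G_\Sigma,V)\subseteq P .
\]
By \eqref{eq:UR}, $\cE=P\oplus\bigoplus_i(U_i\oplus R_i)$ is now a fixed space, and $\cH$ is a random subspace of it.

Since $\Sha^1_T(V^*)=0$, Poitou--Tate duality lets us choose for each $\q\in\cP_i$ a linear map
\[
h_\q:R_i\to H^1(G_{T\cup\{q\}},V)\qquad\text{with}\qquad h_\q(x)(\tau_\q)=x .
\]
Choose $h_\q^*$ in the same way for $V^*$. Define linear maps
\begin{align*}
\kappa_i&:R_i\to P,& x&\mapsto h_{\q_i}(x)|_\Sigma,\\
\mu_i&:A\to U_i,& a&\mapsto a(\sigma_{\q_i}),\\
B_{ij}&:R_i\to U_j,& x&\mapsto h_{\q_i}(x)(\sigma_{\q_j}),
\end{align*}
and let $\bar\kappa_i:R_i\to P/A$ be induced by $\kappa_i$. Every global class is uniquely of the form $a+\sum h_{\q_i}(x_i)$ with $a\in A$. So $(w,(u_i,x_i)_i)\in\cE$ lies in $\cH$ if and only if
\begin{equation}\label{eq:H}
a:=w-\sum_i\kappa_i(x_i)\in A\qquad\text{and}\qquad u_j=\mu_j(a)+\sum_iB_{ij}(x_i)\quad(j\in I).
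\end{equation}
The datum $D_i=(\kappa_i,\mu_i,B_{ii})$ depends only on $\q_i$. Write $D=(D_i)_i$ and $B=(B_{ij})_{i\ne j}$. The latter lies in $\mathcal B=\prod_{i\ne j}\Hom(R_i,U_j)$.

\begin{prop}\label{prop:equi}
The following estimates hold uniformly over all boxes of scale $L$.
\begin{enumerate}
\item If $i$ is large, the probability of each value of $(\bar\kappa_i,\mu_i)$ differs from the uniform one by $O(e^{-L^3})$.
\item For all $D'$ and $B'$, $\ \Pr(D=D',B=B')=\Pr(D=D')/\#\mathcal B+O(e^{-L^3})$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The space $P/A$ is dual to $A^*=H^1(G_\Sigma,V^*)$. By global reciprocity, $\bar\kappa_i$ is minus the transpose of the evaluation map $A^*\to U_i^*$ at $\sigma_{\q_i}$. So a nontrivial additive character of $(\bar\kappa_i,\mu_i)$ has the form $\lambda(\sigma_{\q_i})$, where $\lambda$ is a character of $G_{K_{\gamma_i}}$ of order $p$, unramified outside $\Sigma$. It is nontrivial on $G_K$ by Lemmas \ref{lem:group}(3) and \ref{lem:eval}.

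Detect the Frobenius condition with the characters $\xi$ of $\Gal(K/K_{\gamma_i})$. Each Hecke character $\lambda\xi$ has order divisible by $p$, so it is not real and has no exceptional zero. The logarithm of the norm of its conductor is $O(L^{9/2})$, while $\sqrt{\log y_i}\ge L^6$. By the prime ideal theorem \cite[Theorems 5.13 and 5.35]{IK}, the sum of $\lambda$ over $\cP_i$ is $O(y_i\exp(-c_1\sqrt{\log y_i}))$ for some $c_1>0$. Now divide by \eqref{eq:size}.

(2) By Fourier inversion it is enough to bound the mean of $1_{D=D'}\,\phi(B)$ for each nontrivial character $\phi$ of $\mathcal B$. Choose $i,j$ with $y_i<y_j$ such that $\phi$ is nontrivial on the pair $(B_{ij},B_{ji})$. Fix all primes other than $\q=\q_i$ and $\q'=\q_j$.

Apply global reciprocity to $h_{\q'}(x)\cup h_\q^*(x^*)$. The terms at $T$ depend only on $\q$, because $\kappa_j$ is prescribed by $D'$. So, up to a function of $\q$, the map $B_{ji}$ is minus the transpose of
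\[
R_i^*\to U_j^*,\qquad x^*\mapsto h_\q^*(x^*)(\sigma_{\q'}).
\]
We must therefore bound a sum
\[
\Xi=\sum_{\q\in\cP_i}\sum_{\q'\in\cP_j}a_\q\,b_{\q'}\,\lambda_\q(\sigma_{\q'}),\qquad|a_\q|,|b_{\q'}|\le1,
\]
where $\lambda_\q$ is a nontrivial character composed with the evaluation map of Lemma \ref{lem:eval} for $h_\q(R_i)$, $h_\q^*(R_i^*)$ and $\gamma_j$. Take for $\Delta$ the closed normal subgroup generated by inertia at $q$. The lemma shows that $\lambda_\q$ is ramified above $q$. It is a ray class character of $K_{\gamma_j}$, modulo $q$ times a fixed ideal. In particular $\lambda_\q\bar\lambda_{\mathfrak r}$ is nonprincipal if $\q,\mathfrak r\in\cP_i$ lie over different rational primes.

Put $d=[K_{\gamma_j}:\Q]$ and $t=d(2d+1)$. Apply H\"older's inequality in $\q$ and expand the $t$-th power of the sum over $\q'$. This gives
\[
|\Xi|^t\ll y_i^{t-1}\sum_{\mathrm N\mathfrak a\le(2y_j)^t}\Bigl|\sum_\q\theta_\q\lambda_\q(\mathfrak a)\Bigr|,
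\]
where $|\theta_\q|=1$ and $\mathfrak a$ runs over ideals of $K_{\gamma_j}$. The sum of a nonprincipal character modulo $\mathfrak f$ over ideals of norm at most $x$ is $O(\mathrm N\mathfrak f\cdot x^{1-1/d})$ by \cite{Lan}. So the Cauchy--Schwarz inequality yields
\[
|\Xi|^{2t}\ll y_i^{2t-2}\,y_j^t\,\bigl(y_i\,y_j^t+y_i^{2+2d}\,y_j^{t-t/d}\bigr)\ll(y_iy_j)^{2t}\,y_i^{-1}.
\]
By \eqref{eq:size}, $|\Xi|/(\#\cP_i\,\#\cP_j)\ll L^4\exp(2L-L^4/(2t))\ll e^{-L^3}$.
\end{proof}

A box is \emph{typical} if at most $\sqrt L$ of its indices are not large and if, for each admissible conjugacy class $\mathcal C\subseteq G$, its members have $(\#\mathcal C/\#G+o(1))L$ prime factors with Frobenius in $\mathcal C$. Here $o(1)$ is bounded by a fixed function of $L$ that tends to $0$ slowly enough.

\begin{lemma}\label{lem:boxes}
Let $\mathcal M(Q)$ be the set of admissible $M\le Q$, and $L=\log\log Q$. There is a disjoint union of typical boxes of scale $L$ whose symmetric difference with $\mathcal M(Q)$ has $o(\#\mathcal M(Q))$ elements.
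\end{lemma}

\begin{proof}
If $\delta_0>0$ is the density of the admissible primes, then $\#\mathcal M(Q)\sim c_0Q(\log Q)^{\delta_0-1}$ with $c_0>0$ (see \cite[\S2]{Ser76}). Let $\mathcal Q$ be a set of admissible primes and $0<t\le2$. By the standard upper bound for nonnegative multiplicative functions \cite[Theorem 01]{HaT}, the mean over $\mathcal M(Q)$ of $t^{\#\{q\in\mathcal Q\,:\,q\mid M\}}$ is
\[
\ll\exp\Bigl((t-1)\sum_{q\in\mathcal Q,\ q\le Q}1/q\Bigr).
\]
Taking $t$ close to $1$, on either side, shows that almost all $M$ have the expected number of prime factors in each class. Taking $t=2$ shows that almost all $M$ have at most $\sqrt L$ prime factors below $2e^{L^{12}}$.

Also, almost no $M$ has two prime factors with $e^{L^4}<q<q'\le2q$. The pairs with $qq'\le\sqrt Q$ account for $\ll\#\mathcal M(Q)\sum 1/(qq')\ll\#\mathcal M(Q)L^{-4}$ integers. The other pairs account for at most $Q\sum1/(qq')\ll Q/\log Q$.

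Cut $(e^{L^4},\infty)$ into intervals of ratio $\vartheta$, and fix a representative of each conjugacy class of $G$. Each remaining $M$ lies in a unique box built from these, and this box is typical. Two members of a box have ratio at most $\vartheta^{2L}=1+o(1)$. So these boxes are contained in $\mathcal M((1+o(1))Q)$, and the lemma follows.
\end{proof}

\subsection{The random subspace $\cH$}

Fix a typical box. There are $e^{O(L^2)}$ possible values of $(D,B)$. By Proposition \ref{prop:equi}, after changing its law by $o(1)$ in total variation we may assume:
\begin{itemize}
\item the pairs $(\bar\kappa_i,\mu_i)$, for large $i$, are independent and uniform;
\item $B$ is uniform and independent of $D$.
\end{itemize}
We work with this law, defining $\cH$ by \eqref{eq:H}. The blocks $B_{ii}$ may depend on $(\bar\kappa_i,\mu_i)$ in any way.

Call a vector of $\cE$ \emph{sparse} if $x_i\ne0$ for at most one large $i$. Call a family of vectors \emph{free} if no nontrivial linear combination of it is sparse. Let $I_0$ be the set of large nice indices, so that $\#I_0\gg L$.

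\begin{lemma}\label{lem:prob}
\begin{enumerate}
\item A free family of $t$ vectors lies in $\cH$ with probability $\nu^{-ct}$.
\item Let $\omega\in\cE$ have $x_i\ne0$ for at least three large $i$, and fix $u_j^0\in U_j$ for $j\in I_0$. Conditionally on $\omega\in\cH$, the expected number of nonzero sparse vectors of $\cH$ with $u_j=u_j^0$ for all $j\in I_0$ is $o(1)$, uniformly in these data.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tuples $(x_i)_{i\text{ large}}$ of the $t$ vectors are linearly independent. So the first condition in \eqref{eq:H} holds for all of them with probability $\#(P/A)^{-t}$. Now fix $D$. For each $j$ the tuples $(x_i)_{i\ne j}$ are still independent. So the $j$-th equation holds for all $t$ vectors with probability $\#U_j^{-t}$, independently for different $j$. Finally $c=\dim P/A+\sum_j\dim U_j$.

(2) The sparse vectors of $\cH$ are parametrized by $e^{O(\sqrt L)}$ pairs $(a,(x_i)_i)$. We show that a given nonzero pair has the prescribed $u_j$ with conditional probability at most $\nu^{1-\#I_0}$.

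If all $x_i$ vanish, then $u_j=\mu_j(a)$ with $a\ne0$. For $j\in I_0$ these values are uniform, independent, and independent of the $\bar\kappa_i$. The computation in (1) then shows that they are independent of the event $\omega\in\cH$.

Otherwise, $x_j=0$ for all but at most one $j\in I_0$. For such $j$, the tuple $(x_i)_{i\ne j}$ is nonzero and has at most one nonzero large entry. The corresponding tuple of $\omega$ has at least two, so the two tuples are linearly independent. Given $D$, the condition at each such $j$ therefore costs an additional independent factor $\nu^{-1}$.
\end{proof}

We also need a statement about uniformly random subspaces.

\begin{lemma}\label{lem:switch}
Fix a subspace $\cL_0\subseteq\cF_0$ of codimension $b_0$, and let
\[
\cF=\cF_0\oplus\bigoplus_{i=1}^s\langle e_i^0,e_i^+,e_i^-\rangle .
\]
Call a subspace $\cL\subseteq\cF$ of codimension $b_0+s$ \emph{good} if, for some signs $\epsilon_i$, the space $\cL\cap(\cF_0\oplus\bigoplus_i\F e_i^{\epsilon_i})$ projects isomorphically onto $\cL_0$. The proportion $\pi_s$ of such subspaces that are not good tends to $0$ as $s\to\infty$.
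\end{lemma}

\begin{proof}
Let $\Lambda:\cF\to\F^{b_0+s}$ be a uniformly random linear map. It is surjective with probability tending to $1$, and then its kernel is uniform. Let $A_\epsilon$ be the event that the vectors $\Lambda e_i^{\epsilon_i}$ are independent and the preimage of their span in $\cF_0$ is $\cL_0$. On $A_\epsilon$ the kernel is good. The vectors are independent with probability at least $1/2$, and then the induced map from $\cF_0$ to the $b_0$-dimensional quotient is uniform. So $\Pr(A_\epsilon)$ is bounded below independently of $s$.

Suppose that $\epsilon$ and $\epsilon'$ differ in at least $s/3$ places, as almost all pairs do. Let $\mathcal G$ be spanned by $\cF_0$ and the $e_i^{\epsilon_i}$ with $\epsilon_i=\epsilon_i'$. Then $\Lambda|_{\mathcal G}$ is injective with probability $1-O(\nu^{-s/3})$. Given $\Lambda|_{\mathcal G}$, the events $A_\epsilon$ and $A_{\epsilon'}$ are independent. Their conditional probabilities are the same for all injective $\Lambda|_{\mathcal G}$, because $\GL_{b_0+s}(\F)$ permutes these maps transitively and preserves the events. So their covariance is $O(\nu^{-s/3})$. By Chebyshev's inequality, some $A_\epsilon$ occurs with probability tending to $1$.
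\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lem:boxes} we may work in a typical box of scale $L\to\infty$. Fix an integer $s$, which will tend to infinity after $L$. Among the large indices choose a correcting set $J$, with a map $\Lambda_0$, and a disjoint set $J'$ of $s$ binary indices of depth $n+1$. This is possible by Lemma \ref{lem:supply}.

\medskip
\noindent{\bf Step 1: lifts modulo $p^{n+1}$.}
Taking $\rho^0$ as origin, identify $H^1(G_v,V)$ with the set of classes of lifts of $\rho_n|_{G_v}$ to $W_{n+1}$. Then $\cH$ is the set of classes of global lifts. Define $\Omega=\prod_v\Omega_v\subseteq\cE$ as follows.
\begin{itemize}
\item For $\ell\in S$, $\Omega_\ell$ is the single class of $\rho_\ell$.
\item For $q\in J\cup J'$, $\Omega_q$ is the single class of $r_q^+$, which is also that of $r_q^-$.
\item For scalar $q\mid M$, $\Omega_q$ is the single class of the point $(Y,X)=(\delta H,p^nE)$ of $\St_\alpha$.
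\item For the other binary $q\mid M$, $\Omega_q$ consists of the classes coming from $\St_\alpha\cup\St_{-\alpha}$. It is a union of two distinct lines, so it has at least $2\nu-1$ elements.
\item For the remaining $q\mid M$, $\Omega_q$ consists of the $\nu^{d_q}$ classes coming from $\St_\alpha$, for one choice of $\alpha$.
\item For the remaining $v\in T$, $\Omega_v$ consists of the $\nu^{d_v}$ classes of unramified lifts.
\end{itemize}
For $\omega\in\Omega$ and $v\notin S\cup J\cup J'$, choose a smooth condition of level $M$ over $\omega_v$, using Lemma \ref{lem:St}. Let $N_v(\omega)$ be its tangent space, of dimension $d_v$.

In the coordinates \eqref{eq:UR}, all these choices at $q_i$ can be made to depend only on $\gamma_i$. The same is true of the classes $e_q^0,e_q^\pm$ for $q\in J\cup J'$, since $\gamma_i$ determines $q_i$ modulo $p^m$. So only $\cH$ is random. For $j\in I_0$ we have $\Omega_j=\{u_j^*\}\times R_j$ for some $u_j^*\in U_j$, and some $u_j^*$ is nonzero by Lemma \ref{lem:supply}.

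Let $\mathcal Z=\#(\Omega\cap\cH)$. Every $\omega\in\Omega$ has $x_i=E$ at all large scalar indices, and there are at least three of these. By Lemma \ref{lem:prob}(1) and \eqref{eq:codim},
\[
\mathbb E\mathcal Z=\nu^{-c}\,\#\Omega\ \ge\ e^{(2\eta+o(1))L},\qquad\text{where}\quad 2\eta=\delta_{\rm bin}\log(2-\nu^{-1})-3\delta_{\rm sc}\log\nu .
\]
We have $\eta>0$ by Lemma \ref{lem:supply}, as $\nu\ge7$.

Looking at the scalar indices, we see that a pair $\omega,\omega'\in\Omega$ is free unless $\omega-\omega'$ is sparse. This difference has $u_j=0$ for all $j\in I_0$. The two parts of Lemma \ref{lem:prob} therefore give
\[
\mathbb E\mathcal Z^2\le(\mathbb E\mathcal Z)^2+(1+o(1))\,\mathbb E\mathcal Z .
\]
Hence $\mathcal Z\ge\frac34\mathbb E\mathcal Z$ with probability $1-o(1)$.

\medskip
\noindent{\bf Step 2: their Selmer groups.}
Put
\[
\cF=\bigoplus_{v\in S\cup J\cup J'}H^1(G_v,V),\qquad\cN_\omega=\bigoplus_{v\notin S\cup J\cup J'}N_v(\omega),\qquad\cH_\omega=\cH\cap(\cF\oplus\cN_\omega).
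\]
Let $b=\dim N_S+\#J+s$ and $d=\dim\cF-b$. Then $b,d\ge s$ and $\dim\cN_\omega=c-b$. In particular $\dim\cH_\omega\ge d$. Call $\omega\in\Omega\cap\cH$ \emph{good} if $\cH_\omega$ projects isomorphically onto a subspace of $\cF$ that is good in the sense of Lemma \ref{lem:switch}.

Fix $\omega$ and condition on $\omega\in\cH$. We claim that, with probability $1-o(1)$, the family $(\omega,z_1,\dots,z_t)$ is free whenever $z_1,\dots,z_t\in\cH_\omega$ are linearly independent. If not, some $z-\lambda\omega$ is sparse, with $z\in\cH_\omega$, $\lambda\in\F$ and $(z,\lambda)\ne(0,0)$. This vector lies in $\cH$ and has $u_j=-\lambda u_j^*$ for $j\in I_0$. It is nonzero, because some $u_j^*$ is nonzero. Lemma \ref{lem:prob}(2), applied for each $\lambda$, proves the claim.

We discard this event of probability $o(1)$. By Lemma \ref{lem:prob}(1), if $(\omega,z_1,\dots,z_t)$ is free, then all $z_i$ lie in $\cH$ with conditional probability $\nu^{-ct}$. Counting tuples gives three bounds.
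\begin{itemize}
\item If $\dim\cH_\omega>d$, then $\cH_\omega$ contains at least $\#\GL_{d+1}(\F)$ independent $(d+1)$-tuples. This has probability at most $\nu^{d(d+1)}/\#\GL_{d+1}(\F)\le2\nu^{-d-1}$.
\item The probability that $\cH_\omega\cap\cN_\omega\ne0$ is at most $\nu^{-b}$.
\item Let $\cL\subseteq\cF$ have dimension $d$. A basis of $\cL$ has $\nu^{(c-b)d}$ lifts to $\cF\oplus\cN_\omega$. So the probability that $\cH_\omega$ projects onto $\cL$ is at most $\nu^{-bd}$.
\end{itemize}
The space $\cF$ has at most $2\nu^{bd}$ subspaces of dimension $d$. Thus $\omega$ fails to be good with conditional probability at most $2\pi_s+3\nu^{-s}+o(1)$.

By Markov's inequality and Step 1, the number of good $\omega$ is at least $\frac12\mathbb E\mathcal Z\ge e^{\eta L}$ with probability at least
\[
1-8\pi_s-12\nu^{-s}-o(1).
\]
This is a property of the subspace $\cH$ alone. So the same bound holds for the proportion of the actual levels $M$ in the box.

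\medskip
\noindent{\bf Step 3: lifts to characteristic zero.}
For such an $M$, a good $\omega$ is the class of a global lift $\rho_{n+1}$. At the primes of $J'$ both Steinberg conditions are available over $\rho_{n+1}$. Choose between them according to the signs in the definition of a good subspace. The hypotheses of Proposition \ref{prop:correct} then hold, so $\rho_{n+1}$ comes from a newform with the required properties.

Since $\rho_n$ has only scalar automorphisms, distinct $\omega$ give non-isomorphic representations modulo $p^{n+1}$, and hence distinct newforms. For $M\le Q$ we have $e^{\eta L}\ge(\log M)^\eta$. Letting $L\to\infty$ and then $s\to\infty$ completes the proof.
\end{proof}

We turn to the second result. Now $\rho_n=\rho_f\bmod p^n$, $\psi=\chi$, and $S$ is the set of primes dividing $pN$.

\begin{proof}[Proof of Theorem B]
At $S$ we use the minimally ramified lifts for $\ell\mid N$ and the flat lifts at $p$. These deformation problems are formally smooth, with $\dim N_\ell=d_\ell$ and $\dim N_p=d_p+1$ (see \cite[\S2.4]{CHT}). By \cite[Theorem 3.42]{DDT}, the corresponding global deformation ring is the Hecke algebra, which is $W$ by hypothesis. So the Selmer group vanishes, and by the Greenberg--Wiles formula so does the dual Selmer group.

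We may therefore take $T=S$ and $\rho^0=\rho_f\bmod p^{n+1}$, and choose the classes $h_\q(x)$ so that they restrict into $N_S$. The global classes that restrict into $N_S$ are then exactly the sums $\sum h_{\q_i}(x_i)$, and for them $u_j=\sum_iB_{ij}(x_i)$.

\medskip
\noindent{\bf Step 1: the primes.}
By Lemma \ref{lem:group}(1), there is a scalar $\gamma\in G$ with $\chi(\gamma)=1+2p^n$ and $\rho^0(\gamma)=1+p^n$. There is also a nice $\gamma'$ with $\rho^0(\gamma')=\diag(\chi(\gamma'),1)$. Form a box with $M_0=1$ which has, for each $\beta$, one index of type $\gamma$ and three of type $\gamma'$. Take $L$ to be the larger of $\#I$ and a large constant, number the indices, and put $y_i=2^ie^{L^4}$. All primes in the box are at most $\exp(O(r^{12}))$.

Here $D$ takes $e^{O(L)}$ values. Fix one of probability at least $e^{-O(L)}$. Since $\#\mathcal B=e^{O(L^2)}$, Proposition \ref{prop:equi}(2) shows that every $B\in\mathcal B$ occurs together with this $D$. In other words, the diagonal blocks $B_{ii}$ are given to us, and we may prescribe all the others.

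For each $\beta$, write $(Y_\beta,X_\beta)\in V\oplus V$ for the coordinates $(u,x)$ at its scalar index. Write $u_\beta,x_\beta\in\F^3$ for the coordinates at its three nice indices, and put $Y_\beta=\mat{a_\beta}{b_\beta}{c_\beta}{-a_\beta}$. Fix a nonsquare $\theta\in\F$ and let $\lambda(X)=X_{12}+\theta X_{21}$. This linear form vanishes on no nonzero nilpotent matrix over $\F$. Define
\[
\Theta_\beta=\begin{cases}\bigl(\lambda(X_\beta),\ b_\beta,\ c_\beta\bigr)&\text{if }\beta\in\{1,\dots,r\},\\[2pt]
\bigl(\lambda(X_\beta),\ a_\beta,\ b_\beta-a_i-a_j+2a_l\bigr)&\text{if }\beta=\{i<j<l\}.\end{cases}
\]
We claim that $B$ can be chosen so that the equations $u_j=\sum_iB_{ij}(x_i)$ read
\begin{equation}\label{eq:design}
Y_\beta=B_\beta X_\beta+\iota_\beta x_\beta,\qquad u_\beta=\Pi_\beta\Theta_\beta .
\end{equation}
Here $B_\beta$ is the given diagonal block at the scalar index, $\iota_\beta:\F^3\to V$ is an isomorphism, and $\Pi_\beta\in\GL_3(\F)$.

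To see this, substitute the first equations into the second. The only constraint is that the $3\times3$ matrix of coefficients of $x_\beta$ in $u_\beta$ must have a given diagonal $(s_1,s_2,s_3)$. As a function of $Y_\beta$, the vector $\Theta_\beta$ has rank $2$. So by choosing $\iota_\beta$ and $\Pi_\beta$ we can make this matrix any matrix of rank $2$, for instance
\[
\begin{pmatrix}s_1&1&0\\0&s_2&1\\0&s_2s_3&s_3\end{pmatrix}.
\]
This proves the claim. Choose primes realizing $(D,B)$, and let $M_\beta$ be the product of the four primes attached to $\beta$.

Fix $\Gamma$, and from now on let $\beta$ run over $\{1,\dots,r\}\cup\Gamma$. By \eqref{eq:design}, the classes of level $M_\Gamma$ that restrict into $N_S$, and into $N_q$ at the nice primes, correspond bijectively to the tuples $(Y_\beta,X_\beta)_\beta$ with all $\Theta_\beta=0$.

\medskip
\noindent{\bf Step 2: the equations.}
Consider over $\overline\F$ the system
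\begin{equation}\label{eq:system}
\Theta_\beta=0,\qquad Y_\beta^2=1,\qquad Y_\beta X_\beta=X_\beta,\qquad X_\beta^2=0 .
\end{equation}
For a vertex $i$ it gives $a_i=\pm1$. For $\beta=\{i<j<l\}$ it gives $(a_i+a_j-2a_l)c_\beta=1$. This determines $c_\beta$, and is solvable exactly when $a_i,a_j,a_l$ are not all equal. So every $Y_\beta$ is defined over $\F$. Then $X_\beta$ lies on a line of nilpotent matrices defined over $\F$, and $\lambda(X_\beta)=0$ forces $X_\beta=0$. The solutions are thus defined over $\F$, and they are in bijection with the colourings of $\Gamma$.

Each solution has zero tangent space. In a tangent vector $(Y'_\beta,X'_\beta)_\beta$, the matrix $X'_\beta$ lies on the same line of nilpotent matrices, so it vanishes. At a vertex, $b_i'=c_i'=0$ and $2a_ia_i'=0$. At a triple we then get $a'_\beta=b'_\beta=0$ and $b_\beta c'_\beta=0$.

\medskip
\noindent{\bf Step 3: newforms and solutions.}
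Let $g$ be a newform counted in the theorem. Let $\mathcal O\supseteq W$ be the ring of integers of a $p$-adic field containing its coefficients, with uniformizer $\varpi$. By \cite{Car} we may conjugate so that $\rho_g=(1+p^nh)\rho_f$. Then $\bar h=h\bmod\varpi$ is a cocycle with values in $V\otimes\mathcal O/\varpi$.

At $\ell\in S$, both representations are points of the same local deformation ring, so $\bar h$ restricts into $N_\ell\otimes\mathcal O/\varpi$. At $q\mid M_\Gamma$ the representation $\rho_g$ is Steinberg, and reduction modulo $\varpi$ shows that $\alpha=1$. If $q$ is nice, the traces of $\rho_g(\sigma_q)$ and $\rho_f(\sigma_q)$ are both $q+1$ modulo $p^{n+1}$, so $\bar h$ has $u=0$. If $q$ is scalar, then $\rho_f(\sigma_q)\equiv(q+1)/2$ and $\delta\equiv p^n$ modulo $p^{n+1}$. So $(\bar h(\sigma_q),\bar h(\tau_q))$ is the reduction of $p^{-n}(Y,X)$, and it satisfies \eqref{eq:St} with $\delta=1$. Hence $g$ gives a solution of \eqref{eq:system}.

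Conversely, a solution gives a class $h$ and a lift $\rho_{n+1}=(1+p^nh)\rho_f$. It lies under a smooth condition at every place. At the scalar primes this follows from the smoothness of $\mathcal X_{\delta/p^n}$ and Lemma \ref{lem:St}, and $N_q$ is the tangent space of $\mathcal X_1$ at $(Y_\beta,0)$. By Step 2, $\cH\cap\bigoplus N_v=0$. Then \eqref{eq:codim} gives $\cH\oplus\bigoplus N_v=\cE$. Lemma \ref{lem:lift} produces a newform of level $NM_\Gamma$, with representation over $W$, which gives our solution.

Finally, suppose that $g$ and $g'$ give the same solution, and take $\mathcal O$ large enough for both. After conjugation, $\rho_g\equiv\rho_{g'}\pmod{p^n\varpi}$. Suppose that they agree modulo $\varpi^i$, where $p^n\varpi$ divides $\varpi^i$. Their difference modulo $\varpi^{i+1}$ is a cohomology class. By the local arguments just given, it lies in $(\cH\cap\bigoplus N_v)\otimes\mathcal O/\varpi=0$. So after a further conjugation they agree modulo $\varpi^{i+1}$. It follows that $\rho_g$ and $\rho_{g'}$ have the same traces, and $g=g'$.
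\end{proof}

\section{Example}

Let $f$ be the newform attached to the elliptic curve
\[
X_0(11):\ y^2+y=x^3-x^2-10x-20,
\]
of discriminant $-11^5$. For every $p\ge7$ the representation on its $p$-torsion is surjective \cite[\S5.5]{Ser72} and ramified at $11$. The space $S_2(\Gamma_0(11))$ has dimension one. So both theorems apply for all $p\ge7$ and all $n$.

Take $p^n=49$. By Theorem A, for almost every admissible $M$ there are at least $(\log M)^\eta$ newforms in $S_2(\Gamma_0(11M))$ with coefficients in $\Z_7$ that are congruent to $f$ modulo $49$.

A single triple on three points has six colourings. By Theorem B there is an admissible $M$ with $16$ prime factors for which exactly six newforms of level $11M$ are congruent to $f$ modulo $49$.

The system of all triples on $r\ge5$ points has no colouring. This gives infinitely many admissible $M$, one of them with $60$ prime factors, for which no newform in $S_2(\Gamma_0(11M))$ is congruent to $f$ modulo $49$. So the exceptional set in Theorem A can be infinite. At each of these levels, by \cite{DT}, there is a newform congruent to $f$ modulo a prime above $7$.

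\end{document}
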